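# Multi-Level Stackelberg-Pareto Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider turn-based games on graphs in which a leader and $k$ followers commit to strategies one after another. Each follower responds optimally to the earlier commitments and anticipates the later ones. We determine the complexity of deciding whether the leader can guarantee his objective. When payoffs are attached to terminal vertices, the problem is in P for $k\le2$ and is $(k-2)$-EXPTIME-complete for every $k\ge3$, even without ties. On trees it is $\Sigma^p_{k-2}$-complete. When followers have several reachability objectives and seek Pareto-optimal payoffs, the case $k=1$ is the Stackelberg-Pareto Synthesis problem, which is known to be NEXPTIME-complete. We prove EXPSPACE-completeness for $k=2$ and $k$-EXPTIME-completeness for every $k\ge3$. For unbounded $k$ the problem is TOWER-complete, already with one reachability objective per player.

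## 1 Introduction

Reactive synthesis asks for a strategy with which a system enforces a specification in a game played on a graph. The zero-sum formulation assumes that the environment does its worst. Stackelberg games assume instead that it is rational: the system, called the *leader*, commits to a strategy, and the environment, called the *follower*, responds optimally. Bruyère, Fievet, Raskin and Tamines [1] gave the follower several objectives and allowed him any Pareto-optimal response. They proved that the resulting synthesis problem is NEXPTIME-complete for reachability and most other classical objectives.

In that model, as in rational synthesis, only the leader has the power to commit. Layered systems behave differently. A protocol is fixed first, a service is then programmed against the protocol, and a client against the service. Each layer follows the earlier ones and leads the later ones. In optimization this is the *multilevel* problem, and Jeroslow [13] showed that its levels climb the polynomial hierarchy. This paper shows that on game graphs they climb the hierarchy of iterated exponentials.

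**Contributions.** We determine the complexity of synthesis with a chain of $k$ followers, for every $k$ (Theorems 3.1 and 5.1). Table 1 summarizes the results.

| Followers | Terminal payoffs, trees | Terminal payoffs, graphs | Reachability objectives | LTL objectives |
|---|---|---|---|---|
| $k=1$ | in P | in P | NEXPTIME [1] | 2-EXPTIME |
| $k=2$ | in P | in P | EXPSPACE | 2-EXPTIME |
| fixed $k\ge3$ | $\Sigma^p_{k-2}$ | $(k-2)$-EXPTIME | $k$-EXPTIME | $k$-EXPTIME |
| unbounded | PSPACE | TOWER | TOWER | TOWER |

*Table 1. Every entry other than "in P" is a completeness result.*

First, we treat games with terminal payoffs. They have an explicit graph, perfect information, no chance moves and no specification formula. Games with three players can be solved in polynomial time, and each further player costs exactly one exponential. The lower bounds hold without ties, so they do not depend on a tie-breaking convention.

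Second, we extend the classification of [1] for reachability objectives to all levels. The upper bounds cover all nine kinds of objectives of [1]. For the prefix-independent kinds and $k\ge3$, our bounds are one exponential apart.

The main new idea in the lower bounds is that optimization by the last followers implements a *memory*. Their response can depend on commitments made in many branches that the play never enters. Earlier players can thus write bits and have them tested later, although no history records these bits. For terminal payoffs, the matching upper bound comes from a polynomial-size tree automaton that handles the last two followers together.

**Related Work.** The closest work is [1]. We borrow from it the description of optimal responses by witnesses and punished deviations, and the encoding of binary numbers by pairs of reachability objectives. Quantitative variants of its problem are studied in [3, 4]. Rational synthesis [10, 14] has several followers on a single level, who play an equilibrium. Its non-cooperative version is PSPACE-complete for Nash equilibria and reachability objectives [8], and in 2-EXPTIME for subgame-perfect equilibria and parity objectives [5].

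Sequential commitment in normal-form games is studied in [9]. Polynomial algorithms for two-player games of perfect information appear in [2, 16]. In the model of [12], a commitment may depend on the later commitments themselves, and unboundedly many commitments give PSPACE-hardness on trees. Jeroslow's lower bounds for multilevel linear programs were recently matched in [22]. We know of no earlier classification of multilevel commitment on game graphs.

Decidability of our problem follows from that of Strategy Logic. Non-elementary lower bounds are known for such logics, even on turn-based arenas [15, 17], and the idea of letting a strategy encode a labelling comes from this line of work. Those reductions use a formula to inspect the strategies, whereas here the inspection must arise from the players' preferences. Our nested counters follow Stockmeyer [21].

**Structure.** Section 2 defines the problem and Section 3 proves the upper bounds. Section 4 introduces auxiliary *flag games* and proves that they are hard. Section 5 reduces them to our problem. Section 6 concludes.

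## 2 Preliminaries and Hierarchical Synthesis Problem

### 2.1 Preliminaries

**Game Arena.** An *arena* is a finite directed graph $(V,E)$ without dead ends, with an initial vertex and a partition of $V$ among Players $0,\dots,k$. A *sink* is a vertex whose only successor is itself. A *tree arena* is a tree whose leaves are sinks.

**Plays and Strategies.** *Plays* and *histories* are the infinite and finite paths from the initial vertex. A *strategy* $\sigma_i$ of Player $i$ chooses a successor after each history that ends in one of his vertices. Strategies are pure and may use unbounded memory.

**Objectives.** An *objective* is a set of plays. The *classical kinds* are those of [1]: reachability, safety, and the *prefix-independent* kinds Büchi, co-Büchi, Boolean Büchi, parity, Muller, Streett and Rabin. The prefix-independent kinds depend only on the set of vertices visited infinitely often. We also consider objectives given by LTL formulas.

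**Complexity.** Let $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. The class $i$-EXPTIME is deterministic time $\exp_i(n^{O(1)})$. The class TOWER is time bounded by a tower of exponentials of elementary height. TOWER-hardness is under elementary reductions [20]. All other reductions are polynomial.

### 2.2 Hierarchical Synthesis Problem

**Definition 2.1.** A *hierarchical game* consists of an arena, a finite set $O$ of *outcomes*, a map from plays to outcomes, a set $\mathsf{Win}\subseteq O$ for the leader (Player 0), and a strict partial order $<_i$ on $O$ for each follower $i\in\{1,\dots,k\}$. We write $N=|O|$ and consider two classes.

- In a *terminal game*, each sink is labelled by an outcome, and plays that reach no sink have outcome $\infty$. Follower $i$ has a payoff function $u_i:O\to\mathbb Z$, and $o<_io'$ means $u_i(o)<u_i(o')$. The game is *strict* if every $u_i$ is injective.
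- In a *hierarchical Stackelberg-Pareto game* (SP game), the leader has one objective and each follower has a list of objectives. The outcome of a play is the set of all objectives that it satisfies. It is in $\mathsf{Win}$ if it contains the leader's objective. We have $o<_io'$ if the objectives of Player $i$ in $o$ form a proper subset of those in $o'$.

**Rational Outcomes.** Let $R_{k+1}(\sigma_0,\dots,\sigma_k)$ contain just the outcome of the play determined by these strategies. For $i=k,\dots,1$ put

$$U_i(\sigma_0,\dots,\sigma_{i-1})=\bigcup_{\sigma_i}R_{i+1}(\sigma_0,\dots,\sigma_i),\qquad R_i(\sigma_0,\dots,\sigma_{i-1})=\max\nolimits_{<_i}U_i(\sigma_0,\dots,\sigma_{i-1}),$$

where $\max$ denotes the set of maximal elements. Thus $U_i$ is what Player $i$ can bring about when the later players are rational, and $R_i$ is its optimal part. These sets are nonempty.

**Definition 2.2.** The *Hierarchical Synthesis problem* (HS problem) asks whether there is a strategy $\sigma_0$, called a *solution*, with $R_1(\sigma_0)\subseteq\mathsf{Win}$.

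For SP games with $k=1$ this is the problem of [1]. The recursion among followers is the usual one of multilevel programming [22]. In a strict game each $R_i$ is a singleton, and we obtain ordinary backward induction over the commitments. Appending a follower who owns no vertex changes nothing, so upper bounds for $k=2$ also apply to $k=1$.

**Example 2.3.** Let $k=2$. Player 2 owns the initial vertex, whose successors $a_1,\dots,a_M,r$ belong to the leader. From $a_p$ the leader moves either to a sink $\bot$ or to a vertex where Player 1 chooses between $\bot$ and a sink $x_p$. From $r$ the leader moves to one of the sinks $z_1,\dots,z_M$. The preferences are

$$\bot<_2z_1<_2x_1<_2\dots<_2z_M<_2x_M,\qquad \bot<_1z_M<_1x_M<_1\dots<_1z_1<_1x_1.$$

A strategy of the leader consists of a sink $z_p$ and the set $S$ of indices $q$ for which he allows $x_q$. Player 2 takes the best sink offered to him, so $U_1=\{z_p\}\cup\{x_q\mid q\in S,\ q\ge p\}$. Hence $R_1=\{x_p\}$ if $p\in S$, and $R_1=\{z_p\}$ otherwise. The two followers look up the $p$-th bit of $S$, although no play contains both the query and the bit. ∎

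## 3 Membership Results

**Theorem 3.1.** The HS problem has the following upper bounds.

1. For terminal games it is in P if $k\le2$. For fixed $k\ge3$ it is in $(k-2)$-EXPTIME, and in $\Sigma^p_{k-2}$ on tree arenas.
2. For SP games with classical or LTL objectives and fixed $k\ge2$, it is in $k$-EXPTIME.
3. For SP games with classical objectives and $k=2$, it is in EXPSPACE.
4. If $k$ is part of the input, it is in TOWER, and in PSPACE for terminal games on tree arenas.

We assume $k\ge2$. We first build small automata for the last two followers, and then pay one exponential for each remaining level.

### 3.1 Arenas and Tree Automata

**Lemma 3.2.** We may assume that each vertex has at most two successors and that, for every $O'\subseteq O$, having an outcome in $O'$ is a parity condition on the arena with $\kappa$ priorities. The cost is as follows.

- For terminal games, the arena is polynomial and $\kappa=2$.
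- For classical objectives, the arena is exponential and $\kappa$ is polynomial.
- For LTL objectives, the arena is doubly exponential and $\kappa$ is exponential.

*Proof.* Taking the product with a deterministic automaton does not change the tree of histories. Terminal games need no product. For reachability and safety, record the outcome of the current history, which eventually stabilizes. For the prefix-independent kinds, use the latest appearance record over $V$ [11]. It turns every condition on the set of letters seen infinitely often into a parity condition with linearly many priorities, and its transitions do not depend on the condition. For LTL, first take the product with deterministic parity automata for the formulas, which have doubly exponentially many states and exponentially many priorities. Then use the latest appearance record over the tuples of priorities.

Finally, replace the edges leaving each vertex by a binary tree whose inner vertices inherit its owner and priorities. New strategies map onto old strategies, and this map preserves the outcomes of profiles. By downward induction it preserves all $U_i$ and $R_i$. ∎

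We encode $(\sigma_0,\dots,\sigma_{i-1})$ by the tree of all histories. Each node is labelled by its last vertex and, if it belongs to a Player $j<i$, by the choice of $\sigma_j$. An automaton *recognizes* a property of such tuples if it gives the right answer on their encodings. Priorities may depend on the state and the label. The *size* of an automaton is its number of states times its number of priorities. We use two known facts.

- **(F1)** A Boolean combination of nondeterministic parity tree automata, of total size $s$, is equivalent to a nondeterministic parity tree automaton with $2^{s^{O(1)}}$ states and $s^{O(1)}$ priorities. The construction is polynomial in this bound and in the alphabet [18].
- **(F2)** Parity games with $n$ vertices and $\kappa$ priorities can be solved in time $n^{O(1)}+2^{O(\kappa\log\kappa)}$, with positional strategies [6, 11].

### 3.2 The Last Two Followers

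Write $A=k-1$ and $B=k$. Given $\sigma=(\sigma_0,\dots,\sigma_{k-2})$, let $\mathcal T_\sigma$ be the tree of histories consistent with $\sigma$. A node with two children in $\mathcal T_\sigma$ is an *$A$-node* or a *$B$-node*, according to its owner. A *deviation* of a branch is a child of one of its $B$-nodes that is not on the branch.

Put $\mathsf{Up}(o)=\{o'\mid o<_Bo'\}$. A node of $\mathcal T_\sigma$ is *$o$-safe* if from it $A$ can force an outcome outside $\mathsf{Up}(o)$. From any other node, $B$ can force $\mathsf{Up}(o)$, because parity games are determined.

**Lemma 3.3.** We have $o\in U_A(\sigma)$ if and only if some branch of $\mathcal T_\sigma$ with outcome $o$ has only $o$-safe deviations.

*Proof.* We have $o\in R_B(\sigma,\sigma_A)$ exactly when some branch consistent with $\sigma_A$ has outcome $o$ and none has an outcome in $\mathsf{Up}(o)$. In that case $\sigma_A$ shows that the deviations of this branch are $o$-safe. Conversely, $A$ can follow the given branch and avoid $\mathsf{Up}(o)$ after each deviation. ∎

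**Lemma 3.4.** Each of the properties $o\in U_A(\sigma)$ and $o\notin U_A(\sigma)$ is recognized by a nondeterministic automaton with states $2,1,0$. The state never increases along a branch. A branch is accepting if its outcome belongs to a set determined by its limit state.

*Proof.* The initial state is 2. State 0 is absorbing, accepts all outcomes, and is given to the nodes outside $\mathcal T_\sigma$. A node with one child in $\mathcal T_\sigma$ passes its state to that child. The other transitions are listed below. The automaton chooses which child receives which state.

| Property | State | Children of an $A$-node | Children of a $B$-node | Accepted outcomes |
|---|---|---|---|---|
| $o\in U_A$ | 2 | 2, 0 | 2, 1 | $\{o\}$ |
| | 1 | 1, 0 | 1, 1 | $O\setminus\mathsf{Up}(o)$ |
| $o\notin U_A$ | 2 | 2, 2 | 2, 2 or 1, 0 | $O\setminus\{o\}$ |
| | 1 | 1, 1 | 1, 0 | $\mathsf{Up}(o)$ |

An accepting run of the first automaton describes a branch with outcome $o$ and, from each deviation, a strategy of $A$ that avoids $\mathsf{Up}(o)$. So it is correct by Lemma 3.3.

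In an accepting run of the second automaton, $B$ can force $\mathsf{Up}(o)$ from every node in state 1, so these nodes are not $o$-safe. A branch of $\mathcal T_\sigma$ with outcome $o$ must reach state 0. Where it first does so, it has a deviation in state 1. Hence $o\notin U_A$.

Conversely, suppose $o\notin U_A$. Stay in state 2 until a $B$-node has a child that is not $o$-safe. Give that child state 1 and follow a strategy of $B$ that forces $\mathsf{Up}(o)$. A branch that stays in state 2 has only $o$-safe deviations, so its outcome is not $o$. The run is accepting. ∎

Excluding many outcomes by a product of these automata takes exponentially many states. For terminal games, one automaton of polynomial size suffices.

**Lemma 3.5.** In a terminal game, let $o\in O$ and $Z\subseteq O$. The property "$o\in U_A(\sigma)$ and $U_A(\sigma)\cap Z=\emptyset$" is recognized by a nondeterministic Büchi automaton with $O(N^2)$ states, constructible in polynomial time.

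*Proof.* We may assume that $u=u_B$ takes values in $\{1,\dots,N\}$. Let $\mathrm{val}(h)$ be the value of the zero-sum game in $\mathcal T_\sigma$ from $h$ in which $B$ maximizes $u$ and $A$ minimizes it. By Lemma 3.3, $U_A\cap Z=\emptyset$ exactly when every branch with an outcome $x\in Z$ has a deviation $h$ with $\mathrm{val}(h)>u(x)$.

The automaton guesses a number $\lambda(h)\in\{1,\dots,N\}$ at each node of $\mathcal T_\sigma$, and it *discards* one child of each $B$-node. The run continues below both children. It checks that $\lambda$ does not decrease from a node to a child, unless the child is discarded. It also stores the largest value $\theta$ of $\lambda$ at a deviation of the current history, with $\theta=0$ if there is none. A branch with outcome $x$ is accepting if both of the following hold:

- (a) if $x\in Z$, then $\lim\theta>u(x)$;
- (b) if the branch has finitely many discarded nodes, then $\lim\lambda\le u(x)$.

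In an accepting run, $B$ secures at least $\lambda(h)$ from any $h$ by avoiding discarded children, by (b). So $\lambda\le\mathrm{val}$, and (a) gives $U_A\cap Z=\emptyset$.

Conversely, suppose $U_A\cap Z=\emptyset$ and take $\lambda=\mathrm{val}$, so that (a) holds. Going down from the root, keep a current optimal strategy of $B$ and discard the children that it does not choose. Restart with a new optimal strategy at every discarded node and whenever the value increases. The value then never decreases on entering a node that is not discarded. A branch with finitely many discarded nodes therefore has finitely many restarts. After the last one it follows a strategy that secures the limit value. This proves (b).

To obtain a Büchi condition, let $x(h)$ be the outcome of the sink reached by $h$, or $\infty$ if none is reached. Call $h$ accepting if

$$\big(x(h)\notin Z\ \text{ or }\ \theta(h)>u(x(h))\big)\quad\text{and}\quad\big(h\text{ is discarded or }\lambda(h)\le u(x(h))\big).$$

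Since $x(h)$ and $\theta(h)$ stabilize, a branch satisfies (a) and (b) exactly when it has infinitely many accepting nodes. Finally, take the product with the automaton for $o\in U_A$. Its acceptance test, applied to the current state and $x(h)$, also stabilizes and can be added as a third conjunct. ∎

### 3.3 Climbing the Hierarchy

**Lemma 3.6.** Let $i\ge1$. Suppose that for every $o$ we have a nondeterministic automaton of size at most $s$ for $o\in U_i$, where $s\ge N$. Then the HS problem can be solved in time $|V|^{O(1)}\exp_i(s^{O(1)})$. If there is a solution, there is one with $\exp_i(s^{O(1)})$ memory states.

*Proof.* The property $o\in R_i$ says that $o\in U_i$ and that $o'\notin U_i$ for all $o'>_io$.

If $i>1$, apply (F1) to this property, and let the resulting automaton guess the labels of Player $i-1$. This gives an automaton of size $2^{s^{O(1)}}$ for $o\in U_{i-1}$, and we conclude by induction.

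If $i=1$, apply (F1) to $R_1\subseteq\mathsf{Win}$. Consider the parity game on the product of the arena and this automaton. One player chooses the leader's moves and the transitions, and the other chooses the branch. A winning strategy of the first player is a solution together with an accepting run. Fact (F2) gives both bounds. ∎

*Proof of Theorem 3.1, items 1, 2 and 4.* For SP games, Lemma 3.4 allows us to apply Lemma 3.6 with $i=k-1$ and $s=O(N+\kappa)$. This $s$ is singly exponential and $|V|$ is at most doubly exponential. Item 2 follows.

Consider a terminal game with $k=2$. We have $R_1\subseteq\mathsf{Win}$ exactly when, for some $o\in\mathsf{Win}$, the set $U_1$ contains $o$ and avoids $\{x\notin\mathsf{Win}\mid u_1(x)\ge u_1(o)\}$. By Lemma 3.5 it suffices to solve at most $N$ Büchi games of polynomial size.

For $k\ge3$, Lemma 3.5 with $Z=\{x\mid o<_Ax\}$ gives an automaton for $o\in R_{k-1}$. Guessing $\sigma_{k-2}$ turns it into a Büchi automaton of the same size for $o\in U_{k-2}$. Apply Lemma 3.6 with $i=k-2$.

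On tree arenas, strategies have polynomial size. Given $\sigma_0,\dots,\sigma_{k-3}$, the Büchi automata just built let us compute $R_{k-2}$ in polynomial time. If $R_{i+1}$ is computable in polynomial time with a $\Sigma^p_j$ oracle, then membership in $U_i$ is in $\Sigma^p_{j+1}$, so $R_i$ is computable with a $\Sigma^p_{j+1}$ oracle. Thus $R_1$ is computable with a $\Sigma^p_{k-3}$ oracle, and guessing $\sigma_0$ completes item 1.

For unbounded $k$, Lemma 3.6 gives a tower of height $O(k)$. For terminal games on trees, the definition of $R_i$ can be evaluated recursively in polynomial space. ∎

### 3.4 EXPSPACE Membership for Two Followers

*Proof of Theorem 3.1, item 3.* Enumerate the sets $U\subseteq O$ with $\max_{<_1}U\subseteq\mathsf{Win}$. For each, we test whether $U_1(\sigma_0)=U$ for some $\sigma_0$. For every outcome take the appropriate automaton of Lemma 3.4, and consider the following game on pairs $(v,q)\in V\times\{0,1,2\}^O$. Prover chooses the leader's move, if any, and a transition of each automaton. Challenger chooses a successor. Prover wins if the outcome is accepted by all components of the limit vector. The required $\sigma_0$ exists exactly when Prover wins from the initial position.

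We compute $W_q=\{v\mid\text{Prover wins from }(v,q)\}$ recursively. For each $v$, enumerate Prover's moves. Reject a move if it has a successor $(v',q')$ with $q'\ne q$ and $v'\notin W_{q'}$. For every other move, retain only the set of successors that keep the vector $q$. An empty set is an immediate win. At most four sets arise for each $v$, so we obtain a parity game with $O(|V|)$ vertices whose winning region is $W_q$.

Each recursive call decreases the sum of the entries of $q$, so the depth is at most $2N$. Each call uses space polynomial in $|V|$ and $N$. The total space is exponential. ∎

## 4 Flag Games

We now introduce games with an explicit write-once memory. In Section 5, this memory will be implemented by the last followers.

**Definition 4.1.** A *flag game with $m\ge1$ levels* consists of the following data.

- A finite graph $H$ with an initial vertex, shared between Players 0 and 1. Vertices without successors are *final*.
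- An integer $n\ge0$ in unary and an integer $D$ in binary. The *indices* are $0,\dots,2^n-1$, with addition modulo $2^n$.
- A finite set of *types*, each owned by one of Players $0,\dots,m-1$. For each type $f$ and index $j$ there is a *flag* $f[j]$.
- For each vertex, a set of *enabled* types and a list of *rules*. A rule consists of a nonempty interval $I$ of indices and a Boolean formula over atoms $f[j+d]$ with $d\in\{-1,0,1,D\}$. It holds if the formula is true for every $j\in I$.

The game proceeds in three stages, and each choice is made knowing all earlier choices.

1. Player 0 chooses a *terminating* strategy in $H$, that is, one with no infinite consistent path. He loses if there is none. He also chooses which flags he raises after each history.
2. Player 1 chooses a maximal consistent path $v_0\dots v_T$.
3. Players $1,\dots,m-1$ act once each, in this order. Each chooses, for all $t\le T$, which flags he raises at time $t$.

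At time $t$, a player may raise only his own flags whose type is enabled at $v_t$. A flag is false until it is raised, and true from then on. The result is *legal* if the rules of $v_t$ hold at time $t$, for all $t$. The players $i\equiv m-1\pmod 2$ win if it is legal, and the others win otherwise.

The game is *plain* if $n=0$. Any flag game can be made plain by turning flags into types, at a cost polynomial in its size and in $2^n$.

**Theorem 4.2.** Deciding whether Player 0 wins a flag game with $m$ levels is:

1. $\Sigma^p_m$-hard for plain games with one vertex, and PSPACE-hard for such games if $m$ is unbounded;
2. EXPSPACE-hard for $m=1$;
3. for fixed $m\ge2$, $m$-EXPTIME-hard for plain games and $(m+1)$-EXPTIME-hard in general;
4. TOWER-hard for plain games if $m$ is unbounded.

Item 1 is immediate. Given a quantified Boolean formula, let the players own its successive blocks of variables. The only rule is the matrix if $m$ is odd, and its negation if $m$ is even. The other items need some preparation.

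### 4.1 Looking One Step Back

**Lemma 4.3.** At polynomial cost, we may allow atoms $f^-[j+d]$ that give the value of a flag at the previous time. They are false at time 0.

*Proof.* Record the parity of the time in $H$. For each type $f$, give Player $m-1$ two new types $f^0,f^1$. Enable $f^\pi$ only at times of parity $\pi$, and at those times require $f^\pi[j]\leftrightarrow f[j]$ for all $j$. Player $m-1$ can obey these rules, since he knows all the flags and flags are never lowered. If he does, then at a time of parity $\pi$ the flag $f^{1-\pi}[j]$ has the previous value of $f[j]$. ∎

**Alternating Machines.** Alternating exponential time equals EXPSPACE, and alternating space $\exp_i(n^{O(1)})$ equals $(i+1)$-EXPTIME [7]. We use the following standard form. Players 0 and 1 alternately choose a *move* $\mu\in\{0,1\}$, starting with Player 0. A configuration is a word, with the state attached to the scanned cell and a border symbol $\#$ on each side. After move $\mu$, a cell with content $\beta$ and neighbours $\alpha,\gamma$ contains $\delta_\mu(\alpha,\beta,\gamma)$, where $\delta_\mu(\alpha,\#,\gamma)=\#$. Every computation reaches an accepting or rejecting configuration, which then stays unchanged. The input is accepted if Player 0 can force acceptance.

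### 4.2 One Level

*Proof of Theorem 4.2, item 2.* Let the machine halt within $T$ steps, with $T$ even, and let its configurations have length $D-1$. Both numbers are exponential. Choose $n$ with $2^n>(T+2)D$.

The types are the symbols of the machine, including $\#$. They are enabled at all non-final vertices. Write $w[j]$ for the disjunction of all symbol flags at index $j$. Besides its initial and final vertices, $H$ has vertices recording the last move and whose turn it is. Player 0 may go to the final vertex on any of his turns. The rules are as follows.

- No index ever carries two symbols.
- At time 0, the indices $0,\dots,D$ spell $\#C_0\#$, where $C_0$ is the initial configuration. No other index carries a symbol.
- After move $\mu$, for $1\le j<2^n-D$ and all symbols $\alpha,\beta,\gamma$,
$$w[j+D]\leftrightarrow w^-[j],$$
$$w[j+D]\wedge\neg w^-[j+D]\wedge\alpha[j-1]\wedge\beta[j]\wedge\gamma[j+1]\ \to\ \delta_\mu(\alpha,\beta,\gamma)[j+D].$$
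- At the final vertex, $w[(T+1)D]$ holds and no index carries a rejecting state.

Polynomially many rules suffice, since the blank part of $C_0$ is an interval. By induction on $t\le T$, Player 0 has exactly one legal way to raise symbol flags during the first $t$ moves. They then spell $\#C_0\#C_1\#\cdots\#C_t\#$, the computation determined by these moves. He can therefore finish legally only after at least $T$ moves, and only if $C_T$ is accepting. In that case he can finish immediately after move $T$. So he wins exactly when the machine accepts. ∎

### 4.3 Quantifying over Positions

Let $m\ge2$, $\ell\ge1$ and $D=\ell+1$, and let $n$ be least with $2^n>D$. Suppose that each vertex of $H$ carries a letter, so that a path spells a word. Each letter has a *bit*, which is 0 unless specified. We consider first-order formulas over positions of the word, with these atoms:

- the letter at $x$ is $a$;
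- $x<y$;
- $y=x+D$;
- some letter strictly between $x$ and $y$ belongs to a given set $\Lambda$;
- $x\approx y$, meaning that the bits at $x+j$ and $y+j$ agree for $1\le j\le\ell$, where bits beyond the end are 0.

A *$\Pi_r$ formula* is a prenex formula with at most $r$ alternating quantifier blocks, the first of which is universal.

**Lemma 4.4.** Let $\Phi$ be a $\Pi_{m-1}$ sentence. In time polynomial in $|H|$, $|\Phi|$, $m$ and $n$, one can build a flag game with $m$ levels that Player 0 wins if and only if he has a terminating strategy in $H$ all of whose maximal paths satisfy $\Phi$.

*Proof.* Each variable $x$ of the $i$-th block becomes a type of Player $i$, enabled everywhere. Its *value* is the first time at which $x[0]$ holds, or the last position if there is no such time. Thus Player $i$ chooses arbitrary values for this block.

All other types belong to Player $m-1$ and are enabled everywhere unless stated otherwise. The rules below force him to compute the atoms. Each rule defines a flag from flags already defined, and never requires it to be lowered. So he can always obey them, and they determine the flags they define.

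For each variable $x$, require that $c_x[0]$ holds exactly when $x[0]$ holds or the vertex is final. Require also $c_x[j+1]\leftrightarrow c_x^-[j]$ for $0\le j<D$. Then

$$\mathsf{at}_x[j]:=c_x[j]\wedge\neg c_x^-[j]$$

holds exactly at time $x+j$. For $1\le j\le\ell$ require

$$b_x[j]\leftrightarrow b_x^-[j]\vee\big(\mathsf{at}_x[j]\wedge\text{the current bit is }1\big).$$

For each atom of the first four forms, take a new type $g$ with the rule $g[0]\leftrightarrow g^-[0]\vee e$. The event $e$ is, respectively:

- $\mathsf{at}_x[0]$, and the current letter is $a$;
- $c_x[0]\wedge\neg c_y[0]$;
- $\mathsf{at}_x[D]\wedge\mathsf{at}_y[0]$;
- $c_x[1]\wedge\neg c_y[0]$, and the current letter is in $\Lambda$.

At the final vertex, $g[0]$ is the truth value of the atom.

For $x\approx y$, take a type $g$ enabled only at final vertices. There, require $\neg g[1]$ and, for $1\le j\le\ell$,

$$g[j+1]\leftrightarrow g[j]\vee(b_x[j]\oplus b_y[j]).$$

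The atom is true exactly when $g[D]$ is false.

Finally, at final vertices require the matrix of $\Phi$ if $m-1$ is even, and its negation otherwise, with atoms replaced by their computed values. This is a rule with interval $\{0\}$. The third stage of the flag game is now the evaluation game of $\Phi$, with the odd players universal. ∎

### 4.4 Encoding Computations

*Proof of Theorem 4.2, items 3 and 4.* Put $L_i=\exp_i(\ell)$, and consider an alternating machine whose configurations have length $L_{m-1}$.

**Blocks.** Letters have *levels*. A 0-block is a letter of level 0. For $1\le i\le m$, an $i$-block is a letter of level $i$ followed by a nonempty sequence of $(i-1)$-blocks, its *children*. In an $m$-block, a *move letter* $\mu$, which has no level, is inserted before the children. A word is a nonempty sequence of $m$-blocks between two end markers of level $m+1$. We identify a block with its first position.

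A letter of level at most $m-2$ holds a bit and a *carry*. A letter of level $m-1$ holds a move and a triple of machine symbols. For $1\le i<m$, the *address* of an $i$-block is the sequence of bits of its children, least significant first.

We impose this syntax and the following conditions.

- **(R1)** In an $i$-block with $1\le i<m$, a child has carry 1 exactly when all earlier children have bit 1. The address of the block is all zeros if the block is a first child. It is all ones if and only if the block is a last child.
- **(R2)** The children of an $m$-block repeat its move, and their triples are the successive factors of length three of a word $\#C\#$. We call $C$ the configuration of the block. The first configuration is initial, with any number of blanks, and the last is accepting.

A deterministic automaton checks all this. Its size is $2^{O(m)}$ times a polynomial in the input.

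The graph $H$ records the state of this automaton, the last letter, and the parity of the number of letters of level $m$. After each even-numbered letter of level $m$, Player 1 appends a move letter. Player 0 appends all other letters. He may append the closing marker, which leads to a final vertex, only if the automaton accepts the resulting word.

**The Sentence.** Two relations are quantifier-free: "$u$ is a child of the $i$-block $X$", and "$X,X'$ are consecutive sibling $i$-blocks". Each specifies the levels and order of two positions, and forbids letters of level at least $i$ between them.

Let $\mathsf{Eq}_0(u,u')$ be $u'=u+D$, and let $\mathsf{Eq}_1(u,u')$ be $u\approx u'$. For $2\le i<m$, let $\mathsf{Eq}_i(X,X')$ say:

> for all children $u$ of $X$ and $u'$ of $X'$, if $\mathsf{Eq}_{i-1}(u,u')$, then $u$ and $u'$ have the same bit.

By induction, $\mathsf{Eq}_i$ is $\Pi_{i-1}$ for $i\ge1$.

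The $\Pi_1$ sentence $\mathsf{Len}$ says that, after each letter of level 1 at a position $x$, the next letter of level at least 1 is at $x+D$. For $1\le i\le m$, the sentence $\mathsf{Step}_i$ says:

> for all consecutive sibling $i$-blocks $X,X'$ and all children $u$ of $X$ and $u'$ of $X'$, if $\mathsf{Eq}_{i-1}(u,u')$, then $u'$ is the update of $u$.

For $i<m$, *update* means that the bit of $u'$ is the sum modulo 2 of the bit and carry of $u$. For $i=m$, it means that the middle symbol of $u'$ is $\delta_\mu(\alpha,\beta,\gamma)$, where $u$ holds $\mu$ and $(\alpha,\beta,\gamma)$. The sentence $\mathsf{Step}_i$ is $\Pi_{\max(1,i-1)}$. Hence

$$\Phi=\mathsf{Len}\wedge\mathsf{Step}_1\wedge\dots\wedge\mathsf{Step}_m$$

can be written as a $\Pi_{m-1}$ sentence.

**Correctness.** Suppose that a word accepted by the automaton satisfies $\Phi$. By $\mathsf{Len}$, all 1-blocks have $L_0$ children, and $\mathsf{Eq}_0$ pairs the children of equal rank in consecutive sibling 1-blocks. Moreover, $\mathsf{Eq}_1$ expresses equality of their addresses.

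Now let $1\le i<m$. Suppose that all $i$-blocks have $L_{i-1}$ children, that $\mathsf{Eq}_{i-1}$ pairs children of equal rank in consecutive siblings, and that $\mathsf{Eq}_i$ expresses equality of addresses. Then $\mathsf{Step}_i$ says that addresses of consecutive siblings increase by one. By (R1), the children of every $(i+1)$-block have addresses $0,\dots,L_i-1$, in this order. So there are $L_i$ of them, and $\mathsf{Eq}_i$ expresses equality of rank in any two $(i+1)$-blocks. If $i+1<m$, it follows that $\mathsf{Eq}_{i+1}$ expresses equality of addresses.

By induction all configurations have length $L_{m-1}$, and $\mathsf{Step}_m$ says that they form the computation determined by the move letters. Conversely, the correct encoding of an accepting computation satisfies (R1), (R2) and $\Phi$.

If the machine accepts, Player 0 follows an accepting strategy, writes the correct encoding, and stops after an accepting configuration. If it rejects, Player 1 chooses his move letters according to a rejecting strategy, and no resulting word satisfies $\Phi$. By Lemma 4.4, Player 0 wins the flag game exactly when the machine accepts.

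Fix $m$. For polynomial $\ell$, the game can be made plain in polynomial time, and we obtain $m$-EXPTIME-hardness. For exponential $\ell$, the number $n$ is still polynomial, and we obtain $(m+1)$-EXPTIME-hardness. If $\ell$ is polynomial and $m$ is an elementary function of the input length, the reduction is elementary and handles every language in TOWER. ∎

## 5 Hardness Results

**Theorem 5.1.** The HS problem has the following lower bounds.

1. For strict terminal games and fixed $k\ge3$, it is $(k-2)$-EXPTIME-hard, and $\Sigma^p_{k-2}$-hard on tree arenas.
2. For reachability SP games, it is EXPSPACE-hard if $k=2$ and $k$-EXPTIME-hard for fixed $k\ge3$.
3. For LTL objectives it is $\max(k,2)$-EXPTIME-hard. For each prefix-independent classical kind and fixed $k\ge3$, it is $(k-1)$-EXPTIME-hard.
4. For unbounded $k$, it is TOWER-hard for strict terminal games and for SP games with one reachability objective per player. It is PSPACE-hard for strict terminal games on tree arenas.

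We simulate a flag game with $m$ levels using $m+2$ followers with terminal payoffs, or $m+1$ followers with reachability objectives. Terminal games with three followers need a separate construction.

### 5.1 The Common Arena

Fix a flag game, with rules in negation normal form and without constants. The new game has Players $0,\dots,m$ and one or two further followers. The last follower is called $B$.

At the initial vertex, $B$ either moves to a sink $\star$ or starts the simulation of $H$. Each vertex $v$ of $H$ is replaced by the following chain.

1. For each type $f$ enabled at $v$, there is a vertex where $B$ either continues or enters a *writer*. In the writer, $B$ selects an index $j$. The owner of $f$ then moves either to a sink $\bot$ or to an ending $\mathsf{Raise}(f)$.
2. Player $m$ either continues or enters the *reader*. There he selects a rule of $v$ and an index $j$ in its interval. The formula is evaluated from the top, with Player $m$ choosing conjuncts and Player $m-1$ choosing disjuncts. A literal $\xi$ leads to an ending $\mathsf{Test}(\xi)$.
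3. The owner of $v$ moves to the chain of a successor of $v$. If $v$ is final, the play goes to an ending $\mathsf{Done}$.

The endings are acyclic gadgets leading to sinks, and are specified below. Every sink other than $\star$ has a *colour*, either *error* or *clean*.

Each Player $i\le m$ *favours* errors if $i\equiv m\pmod 2$, and clean sinks otherwise. The set $\mathsf{Win}$ consists of the outcomes of the colour favoured by Player 0. Players $1,\dots,m$ strictly prefer $\star$ to the outcome of every other play, and their favoured colour to the other colour.

Given $\sigma_0,\dots,\sigma_m$, the *trunk* is the path on which $B$ avoids $\star$ and all writers, followed until it reaches an ending. It is infinite, or it stops at $\mathsf{Done}$ or at a $\mathsf{Test}$. We call $f[j]$ *raised* if, in some writer for $f$ that leaves the trunk, the owner's strategy answers $j$ by moving to $\mathsf{Raise}(f)$. The endings will ensure the following property.

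> **(P)** If the trunk is infinite, then $\star\in R_{m+1}(\sigma_0,\dots,\sigma_m)$. If it is finite, then $\star\notin R_{m+1}$, and $R_{m+1}$ contains an error exactly when the trunk stops at the test of a literal that is false for the selected index and the raised flags.

**Lemma 5.2.** If (P) holds, the HS problem has a solution if and only if Player 0 wins the flag game.

*Proof.* A strategy $\sigma_0$ induces a strategy in $H$. If that strategy is not terminating, some choice of $\sigma_1,\dots,\sigma_m$ has an infinite trunk. Since $\star$ is best for Players $1,\dots,m$, it survives every maximization, and $R_1(\sigma_0)=\{\star\}$. So $\sigma_0$ is not a solution.

Otherwise all trunks are finite. By (P), the set $R_m$ consists of errors if some $\sigma_m$ reaches a false literal, and of clean outcomes if none does. By downward induction, each $R_i$ with $1\le i<m$ has a single colour. It is the colour favoured by Player $i$ exactly when some $\sigma_i$ gives $R_{i+1}$ that colour. We thus have an alternating game in which $\sigma_0,\dots,\sigma_{m-1}$ are chosen in order, and the side of Player $m-1$ wins if no $\sigma_m$ reaches a false literal.

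These strategies determine the corresponding choices in the flag game, and every choice in the flag game arises in this way. The only other relevant data are the disjuncts chosen by Player $m-1$. A history in a reader determines the time, the rule and the index. Together with $\sigma_0,\dots,\sigma_{m-2}$ and his own choices outside the readers, it determines the raised flags.

If the result of the flag game is legal, Player $m-1$ can therefore always choose true disjuncts, and every literal that can be reached is true. If it is illegal, then whatever the disjuncts, Player $m$ can enter a violated rule and choose false conjuncts down to a false literal. For $m=1$, the same argument applies to each path that Player 1 may choose. So the two games have the same winner. ∎

### 5.2 Terminal Games

**Proposition 5.3.** Plain flag games with $m$ levels reduce in polynomial time to strict terminal games with $m+2$ followers. In these games, $\infty$ is worst for all followers and is not in $\mathsf{Win}$. Flag games with a single, final vertex yield tree arenas.

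*Proof.* Let $A=m+1$ and $B=m+2$. Number the pairs $(f,\varepsilon)$, where $f$ is a type and $\varepsilon\in\{+,-\}$, from 1 to $M$. Each pair $p$ has sinks $z_p$ and $x_p$. The endings are as follows.

- $\mathsf{Raise}(f)$ is a vertex of $A$ with successors $\bot$, $x_{(f,+)}$ and $x_{(f,-)}$.
- $\mathsf{Test}(f)$ is $z_{(f,+)}$, and $\mathsf{Test}(\neg f)$ is $z_{(f,-)}$.
- $\mathsf{Done}$ is a further sink $z_{M+1}$.

The errors are the sinks $z_{(f,+)}$ and $x_{(f,-)}$. The orders of the last two followers are

$$B:\quad\infty<\bot<\star<z_1<x_1<\dots<z_M<x_M<z_{M+1},$$
$$A:\quad\infty<\bot<z_{M+1}<z_M<x_M<\dots<z_1<x_1<\star.$$

Extend the preferences of Players $1,\dots,m$ to linear orders with $\infty$ at the bottom.

If the trunk is infinite, $A$ can choose $\bot$ in all writers. Then $B$ takes $\star$, which is best for $A$. If the trunk stops at $z_p$, then as in Example 2.3,

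$$U_A=\{z_p\}\cup\{x_q\mid q\ge p\text{ and the type of }q\text{ is raised}\}.$$

So $R_A=\{x_p\}$ if $p\le M$ and the type of $p$ is raised, and $R_A=\{z_p\}$ otherwise. This outcome is an error exactly when a false literal is tested. Thus (P) holds and Lemma 5.2 applies.

If $H$ is a single final vertex, duplicating the sinks gives a tree arena. ∎

### 5.3 Reachability SP Games

A single follower with several objectives can store exponentially many flags.

**Proposition 5.4.** Flag games with $m$ levels reduce in polynomial time to reachability SP games with $m+1$ followers. For plain flag games, all target sets consist of sinks.

*Proof.* Player 0 wants to reach a sink of his colour. Each of Players $1,\dots,m$ has two objectives: to reach $\star$, and to reach $\star$ or a sink of his colour. This gives the preferences required in Section 5.1.

**Objectives of $B=m+1$.** For each offset $d\in\{-1,0,1,D\}$ and sign $\varepsilon\in\{+,-\}$ there is a *register* $(d,\varepsilon)$. It consists of two objectives for each bit position $b<n$, one for each value of the bit. A play *writes* an index in a register by satisfying the $n$ corresponding objectives. It *fills* a register, or one position of it, by satisfying all its objectives.

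Player $B$ also has objectives called *tags*: one for each triple $(f,d,\varepsilon)$, and one called $\star$. His last objective is to reach a clean sink. The sink $\star$ satisfies only the tag $\star$ among his objectives. The sink $\bot$ is clean and has no tag.

**Selecting Indices.** Selecting $j$ in a writer writes $j$ in all registers $(d,+)$, and the bitwise complement of $j$ in all registers $(d,-)$. Selecting $j$ in a reader writes $j+d$ in both $(d,+)$ and $(d,-)$.

Each selection is an acyclic graph of size $O(n+1)$ in which $j$ is chosen bit by bit, least significant first. In a reader, the vertices remember the carries of the four additions and the comparisons with the endpoints of the interval. Vertices from which no index in the interval can be completed are deleted.

**Endings.** In each ending, $B$ chooses among sinks. The *cover* is a clean sink that fills all registers and has the tag $\star$ and all tags of sign $-$.

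- $\mathsf{Raise}(f)$ offers two sinks for each $d$. One is clean, has tag $(f,d,+)$, and fills all registers except $(d,+)$. The other is an error, has tag $(f,d,-)$, and fills nothing.
- $\mathsf{Done}$ offers the cover.
- $\mathsf{Test}(f[j+d])$ offers the cover, and an error sink that has tag $(f,d,+)$ and fills nothing.
- $\mathsf{Test}(\neg f[j+d])$ offers a copy of the cover without the tag $(f,d,-)$. For each $b<n$, it also offers a clean sink with tag $(f,d,-)$ that fills all positions of all registers, except position $b$ of $(d,-)$.

**Proof of (P).** The set $R_{m+1}$ consists of the outcomes that are maximal for $B$ among the plays consistent with $\sigma_0,\dots,\sigma_m$. If the trunk is infinite, only the play ending in $\star$ has the tag $\star$, so it is maximal. If the trunk is finite, this play is dominated by the cover or its copy. It remains to find the maximal errors. A play can be dominated only by one that has its tags.

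If the trunk stops at $\mathsf{Done}$, all errors lie in writers, and the cover dominates them.

Suppose that it stops at $\mathsf{Test}(f[j+d])$. The cover again dominates the errors in writers. The remaining error has tag $(f,d,+)$. The other plays with this tag are the clean plays of writers, for the raised flags $f[j']$. Such a play has $j'$ in register $(d,+)$ and fills the other registers. It dominates the error exactly when $j'=j+d$, and the domination is strict because the play is clean. So there is a maximal error exactly when $f[j+d]$ is not raised.

Suppose that it stops at $\mathsf{Test}(\neg f[j+d])$. The copy of the cover dominates all errors except those with tag $(f,d,-)$. These come from the raised flags $f[j']$. They satisfy equally many objectives of $B$, so they do not dominate one another. The error for $j'$ has the complement of $j'$ in register $(d,-)$. It is therefore dominated by the play to the $b$-th extra sink exactly when $j'$ and $j+d$ differ at bit $b$. Hence it is maximal exactly when $j'=j+d$. So there is a maximal error exactly when $f[j+d]$ is raised.

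This proves (P), and Lemma 5.2 applies. If $n=0$, there are no register objectives, and all targets are sinks. ∎

### 5.4 Terminal Games with Three Followers

For this case we let the last two followers implement a memory that can also be erased.

**Proposition 5.5.** The HS problem is EXPTIME-hard for strict terminal games with $k=3$.

*Proof.* Take an alternating polynomial-space machine all of whose computations halt. Number the pairs (tape cell, tape symbol) from 1 to $M$. Each pair $p$ has three sinks $c_p,z_p,e_p$. The other sinks are $\bot$, $\mathsf{acc}$ and $\mathsf{rej}$. The orders of the last two followers are

$$3:\quad\infty<\bot<c_1<z_1<e_1<\dots<c_M<z_M<e_M<\mathsf{acc}<\mathsf{rej},$$
$$2:\quad\infty<\bot<z_1<e_1<c_1<\dots<z_M<e_M<c_M<\mathsf{acc}<\mathsf{rej}.$$

The errors are $\mathsf{rej}$ and the sinks $e_p$. Player 1 has any linear order that puts the errors above all other outcomes. The set $\mathsf{Win}$ consists of the other sinks.

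**Gadgets.** In $\mathsf{set}(p)$, Player 3 continues or branches off. If he branches off, Player 1 either moves to $\bot$ or *opens* the gadget, in which case Player 2 chooses between $c_p$ and $e_p$.

In $\mathsf{reset}(p)$, Player 2 continues or branches off. If he branches off, Player 1 chooses $\bot$ or a sink $z_q$ with $q\ne p$.

**Arena.** The arena stores the state and the head position $h$. It starts with $\mathsf{set}(p)$ for each pair $p$ of the initial tape. In each step, the leader announces the scanned symbol $a$. Player 1 may challenge him by moving to $z_{(h,a')}$ for any $a'\ne a$. Otherwise a transition is chosen, by the leader in an existential state and by Player 1 in a universal state. If it writes $b$, the play passes through $\mathsf{reset}(h,a)$ and then $\mathsf{set}(h,b)$. Halting states lead to $\mathsf{acc}$ or $\mathsf{rej}$, and leaving the tape leads to $\mathsf{rej}$.

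Given $\sigma_0,\sigma_1$, the *trunk* is now the path on which Players 2 and 3 always continue, and the *result* is the element of $R_2(\sigma_0,\sigma_1)$. A pair $p$ is *live* if the trunk contains a $\mathsf{set}(p)$ with no later $\mathsf{reset}(p)$. When the trunk reaches a sink, we claim the following.

1. If the trunk ends in $\mathsf{acc}$ or $\mathsf{rej}$, that sink is the result.
2. If the result is $e_p$, then the trunk ends in $z_p$ and $p$ is live.
3. If the trunk ends in $z_p$ and $p$ is live, Player 1 can obtain $e_p$ by changing only his choices inside the gadgets.

Claim 1 holds because that sink is the best reachable one for both Players 2 and 3.

For claim 2, some $\mathsf{set}(p)$ on the trunk is open. No sink that Player 3 prefers to $e_p$ is reachable under $\sigma_0,\sigma_1$. Otherwise Player 2 could make it available and obtain an outcome above $e_p$ for Player 3, and Player 2 also prefers all such outcomes to $e_p$.

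Let $y$ be the end of the trunk, or the sink chosen by Player 1 in any reset after this open gadget. Player 2 can play towards $y$ and choose the $c$-sink in every open gadget. If $y\ne z_p$, then $y$ is $\bot$ or some $z_q$ with $q<p$, so Player 3 takes $c_p$. But Player 2 prefers $c_p$ to $e_p$, a contradiction. Hence every such $y$ equals $z_p$. Since $\mathsf{reset}(p)$ does not offer $z_p$, the pair $p$ is live.

For claim 3, Player 1 opens only the last $\mathsf{set}(p)$. He chooses $\bot$ in all earlier resets and $z_p$ in all later ones. If Player 2 branches off before the open gadget, the outcome is $\bot$. Otherwise Player 3 can reach $z_p$, so offering $c_p$ gives $z_p$, while offering $e_p$ gives $e_p$. Player 2 chooses $e_p$.

**Correctness.** As long as the announcements are true, the live pairs describe the current tape. If the machine accepts, the leader tells the truth and follows an accepting strategy. Every trunk then ends in $\mathsf{acc}$, or in some $z_p$ with $p$ not live. So $\mathsf{rej}$ is unreachable, and by claims 1 and 2 the result is in $\mathsf{Win}$.

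If the machine rejects, Player 1 follows a rejecting strategy and challenges the first false announcement with the true symbol. By claims 1 and 3 he can obtain an error, so $R_1(\sigma_0)\not\subseteq\mathsf{Win}$ for every $\sigma_0$. ∎

### 5.5 Completing the Proof

*Proof of Theorem 5.1.* Item 1 follows from Theorem 4.2 and Proposition 5.3 with $m=k-2$, together with Proposition 5.5. Item 2 follows from Theorem 4.2 and Proposition 5.4 with $m=k-1$.

For item 3, reachability objectives are LTL objectives. Moreover, zero-sum LTL games, which are 2-EXPTIME-hard [19], are the case where every follower has the single objective *true*. For the prefix-independent kinds, apply Proposition 5.4 to plain flag games. Reaching a set of sinks can be expressed in each of these kinds.

In item 4, the claims on terminal games follow from Theorem 4.2 and Proposition 5.3. To obtain single objectives, start from a game given by that proposition. Replace each follower $i$ by a group of consecutive followers, one for each outcome $o\ne\infty$. The member for $o$ wants to reach a sink whose outcome is at least $o$ in the order $<_i$. The last member owns all vertices of Player $i$, and the others own none.

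Each member keeps the outcomes that meet his threshold if there are any, and keeps all outcomes otherwise. The $<_i$-greatest available outcome survives all these steps, and the member with that threshold removes all smaller outcomes. So the group acts exactly as Player $i$ did. The leader's objective is to reach a sink in $\mathsf{Win}$. ∎

## 6 Conclusion

We have determined how the number of levels of commitment governs the complexity of synthesis on graphs. With terminal payoffs, a leader and two followers can be handled in polynomial time, and each further follower adds one exponential. With several reachability objectives per follower, the NEXPTIME-completeness result of [1] is the first term of the sequence NEXPTIME, EXPSPACE, 3-EXPTIME, 4-EXPTIME, and so on. In both settings the cause is the same: the optimal responses of the last followers act as a memory for the earlier players.

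Some cases remain open. For the prefix-independent classical kinds and $k\ge3$, the problem is $(k-1)$-EXPTIME-hard and in $k$-EXPTIME, but we have not determined its exact complexity. Our lower bounds also do not cover safety objectives, or the prefix-independent kinds with two followers. Mean-payoff objectives and randomized commitments give infinitely many outcomes and would need other methods.
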